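\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{Optimal stable ranges for asymptotic monopole moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
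\maketitle

\begin{abstract}
Palmer and Tillmann showed that the homology of the moduli spaces of ideal monopoles stabilises, in degrees up to about $n/2$, as the number $n$ of clusters of one charge grows. We prove rational stability in a range of the form $2n-\sqrt{2n/3}+O(1)$. When all charges are equal this range is exact for infinitely many $n$, and just beyond it the stabilisation maps fail to be injective. The square root comes from the cohomology of the positive part of the Witt algebra. We also find optimal uniform ranges over $\bZ$ and $\bZ[\frac12]$, and we compute the stable rational homology.
\end{abstract}

\section*{Introduction}

The moduli space $\cM_k$ of $SU(2)$ monopoles of charge $k$ on $\bR^3$ is a space of rational functions \cite{Don}, and its homology is understood both stably \cite{Seg} and unstably \cite{CCMM}. Much less is known about its ends, where a monopole breaks up into distant clusters. Kottke and Singer \cite{KS} describe the breaking up into clusters of charges $\lambda=(k_1,\ldots,k_r)$ by a moduli space $\cI_\lambda$ of \emph{ideal monopoles}. It fibres over a configuration space of $\bR^3$ with fibre $\cM_{k_1}\times\cdots\times\cM_{k_r}$, and the twisting is given by the Gibbons-Manton torus bundle.

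Throughout, $c$ is a positive integer and $\lambda=(k_1,\ldots,k_r)$ is a possibly empty tuple of positive integers different from $c$. Appending $n$ copies of $c$ to $\lambda$ gives a tuple $\lambda[n]_c$. Palmer and Tillmann \cite[Theorem A]{PT} constructed stabilisation maps
\[
s_n\colon \cI_{\lambda[n]_c}\longrightarrow\cI_{\lambda[n+1]_c}
\]
and proved that they are homology isomorphisms in degrees $\leq n/2-1$ over $\bZ$ and $\leq n/2$ over a field. Our main theorem enlarges these ranges, in the rational case by an asymptotic factor of four. Let
\[
\rho(m)=\max\bigl\{q\geq0 \bigm| \tfrac12(3q^2-q)\leq m\bigr\}=\Bigl\lfloor\tfrac16\bigl(1+\sqrt{24m+1}\bigr)\Bigr\rfloor
\]
be the number of pentagonal numbers $1,5,12,22,\ldots$ not exceeding $m$.

\begin{athm}\label{A}
For all $\lambda$, $c$ and $n\geq0$, the map $s_n$ induces isomorphisms on homology
\begin{itemize}
\item[(a)] with $\bZ$ coefficients in degrees $\leq n/2$;
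\item[(b)] with $\bZ[\frac12]$ coefficients in degrees $\leq(10n-4)/9$;
\item[(c)] with $\bQ$ coefficients in degrees $\leq 2n-\rho(n+1)$.
\end{itemize}
In cases (b) and (c) it also induces a surjection in the next degree.
\end{athm}

Each of these bounds is attained infinitely often.

\begin{athm}\label{B}
Let $c\geq1$ be arbitrary.
\begin{itemize}
\item[(a)] If $n$ is odd or $\lambda=()$, then $s_n$ is not surjective on integral homology in degree $\lfloor n/2\rfloor+1$.
\item[(b)] If $\lambda=()$ and $n\equiv3\pmod 9$, then the mapping cone of $s_n$ has non-zero $\bF_3$-homology in degree $(10n+6)/9$, the first degree that Theorem \ref{A}(b) allows.
\item[(c)] If $\lambda=()$ and $n+1=\frac12(3q^2\pm q)\geq7$ for a positive integer $q$, then $s_n$ is not injective on rational homology in degree $2n-\rho(n+1)+1$.
\end{itemize}
\end{athm}

For example, adding a seventh widely separated unit monopole to six others is a rational homology isomorphism up to degree $10$, and it has a kernel in degree $11$. For ordinary configuration spaces, stabilisation is always split-injective on homology. Palmer and Tillmann observe in \cite[\S3]{PT} that the usual proof of this breaks down for monopoles. Part (c) shows that the statement itself is false. For a fixed non-empty $\lambda$ we do not determine whether the ranges (b) and (c) can be enlarged.

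We also compute the rational homology in the stable range. Write $F_r$ for the ordered configuration space of $r$ points in $\bR^3$ and $\Sigma_\lambda\leq\Sigma_r$ for the stabiliser of $\lambda$.

\begin{athm}\label{C}
In degrees $\leq2n-\rho(n+1)$ there is an isomorphism of graded vector spaces
\[
H_*(\cI_{\lambda[n]_c};\bQ)\;\cong\;\Lambda(\xi_1,\xi_3)\otimes\bQ[\xi_8]\otimes\bigl(H_*(F_r;\bQ)\otimes U^{\otimes r}\bigr)_{\Sigma_\lambda},
\]
where $U=\Lambda(u_3,u_5)\otimes\bQ[u_{10}]$ and the subscript of a generator is its degree. For $\lambda=()$ the stable Poincar\'e series is therefore $(1+t)(1+t^3)/(1-t^8)$.
\end{athm}

All three theorems also hold for moduli spaces of framed Dirac monopoles; see Theorem \ref{general}.

The closest earlier result is that of \cite{PT}, which rests on twisted homological stability for configuration spaces \cite{Pal}. That input has slope $1$ once $2$ is inverted (see \cite[\S1]{Pal} and \cite[Remark 4.6]{KM}), so slope $1$ over $\bZ[\frac12]$ and $\bQ$ is implicit in the literature. Parts (b) and (c) of Theorem \ref{A} go beyond this. For (a) and (b) we read off estimates from F.~Cohen's generators \cite{CLM}, as is done for unlabelled configurations in \cite{KM} and \cite[Appendix A]{CP}. As in \cite{GKRW}, we phrase these as vanishing results modulo the stabilising class.

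The new ingredient, needed for the rational statements, is a formula for the differential that the Gibbons-Manton twisting puts on the homology of labelled configuration spaces. Its leading part turns out to be the Chevalley--Eilenberg complex of a Lie algebra of vector fields on the line, whose cohomology was found by Goncharova \cite{Gon}. Lie algebra homology has been used to obtain stable ranges for ordinary configuration spaces by Knudsen \cite{Knu}, with different Lie algebras.

\paragraph{Outline.}
In \S\ref{s:bg} we recall the moduli spaces and Cohen's theorem, and we set up a spectral sequence for the mapping cone of stabilisation. In \S\ref{s:alg} we prove a purely algebraic stability result for a free Poisson algebra with a twisted differential. In \S\ref{s:main} we deduce Theorems \ref{A}, \ref{B} and \ref{C}.

\section{Ideal monopoles and labelled configurations}\label{s:bg}

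\subsection{Gibbons-Manton bundles}

We use the definitions of \cite{PT}. For $i\neq j$, let $\iota_{ij}\colon F_N\to S^2$ record the direction from the $j$th point to the $i$th. Let $\cH\to S^2$ be the Hopf circle bundle, with Euler class $\omega$, and put $\alpha_{ij}=\iota_{ij}^*\omega=-\alpha_{ji}$. A tuple $\mu=(k_1,\ldots,k_N)$ of positive integers determines circle bundles
\[
S_{\mu,j}=\bigotimes_{i\neq j}\iota_{ij}^*\cH^{\otimes k_i}\qquad\text{with Euler classes}\qquad\theta_j=\sum_{i\neq j}k_i\alpha_{ij}.
\]
Their fibre product is the \emph{Gibbons-Manton torus bundle} $\widetilde\cT_\mu\to F_N$. The stabiliser $\Sigma_\mu$ acts on it by permuting indices.

\begin{defn}
Let $\mathbf Z=(Z_1,Z_2,\ldots)$ be a sequence of path-connected $S^1$-spaces whose integral homology is finitely generated in each degree. Choose a basepoint in each, not necessarily fixed by $S^1$. Set
\[
\cT_\mu(\mathbf Z)=\bigl(\widetilde\cT_\mu\times_{T^N}(Z_{k_1}\times\cdots\times Z_{k_N})\bigr)/\Sigma_\mu ,
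\]
a fibre bundle over $F_N/\Sigma_\mu$. We call $\mathbf Z$ \emph{circle-like} if, for every $k$, we have $H_1(Z_k;\bZ)\cong\bZ$ and the orbit map $S^1\to Z_k$ is a rational homology isomorphism.
\end{defn}

Taking $Z_k=S^1$ gives the moduli space of framed Dirac monopoles, and taking $Z_k=\cM_k$ gives $\cI_\mu$. Both sequences are circle-like. Indeed, $\cM_k$ is homeomorphic to a complex variety \cite{Don}, has fundamental group $\bZ$ \cite{Seg} and has the rational homology of a circle \cite{CCMM}. An orbit represents $k$ times a generator of $\pi_1$, because $\pi_1(\cM_k/S^1)=\bZ/k$ \cite[Chapter 2]{AH}.

We need two facts about these bundles.
\begin{itemize}
\item[(S)] The stabilisation map of \cite[\S3]{PT} covers the map that adds a point of charge $c$ below all the others. On fibres it inserts the basepoint of $Z_c$ as the new factor. It is natural in $\mathbf Z$.
\item[(P)] Over configurations in a horizontal plane, $\widetilde\cT_\mu$ is $\Sigma_\mu$-equivariantly trivial. This holds because every $\iota_{ij}$ then lands in the equator, where $\cH$ has a section. Hence $\cT_\mu(\mathbf Z)$ contains the ordinary labelled configuration space of the plane.
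\end{itemize}

\begin{notation}
Write $X_n=\cT_{\lambda[n]_c}(\mathbf Z)$. For $n\geq1$, write $\bar H_*(n;R)$ for the reduced homology of the mapping cone of $s_{n-1}\colon X_{n-1}\to X_n$. The groups $\bar H_i(n;\bZ)$ are finitely generated.
\end{notation}

\subsection{The homology of labelled configuration spaces}

Let $K$ be $\bQ$ or $\bF_p$, let $V=\bigoplus_kH_*(Z_k;K)$ and put
\[
W=\bigoplus_{N\geq0}H_*(F_N/\Sigma_N;V^{\otimes N}).
\]
A class has \emph{bidegree} $(a,b)$ if it lies in $H_a$ with coefficients of degree $b$, and its \emph{degree} is then $a+b$. The space $W$ splits according to the multiset of charges of the points. The \emph{weight} of a class is its number of points of charge $c$, and $W_n$ denotes the summand with charges $\lambda[n]_c$.

Placing shrunken copies of two configurations at $e$ and $-e$, for $e\in S^2$, defines
\begin{equation}\label{gamma}
\gamma\colon S^2\times F_M\times F_N\longrightarrow F_{M+N}.
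\end{equation}
The point class of $S^2$ then gives a graded-commutative product on $W$. The fundamental class, oriented so that $\langle\omega,[S^2]\rangle=1$, gives the Browder bracket, of bidegree $(2,0)$.

Choose a homogeneous basis of each $H_*(Z_k;K)$ and call its elements \emph{letters}. Let $\sigma_k$ be the class of a point of $Z_k$, and put $\sigma=\sigma_c$. A \emph{basic word} is a member of a Hall basis of the free graded Lie algebra on the letters; the self-brackets of Hall words of odd degree are included when $K\neq\bF_2$.

\begin{thm}[{Cohen \cite[III, Theorem 3.1]{CLM}; see also \cite[\S16]{GKRW}}]\label{cohen}
The algebra $W$ is free graded-commutative (polynomial if $K=\bF_2$) on the following classes, where $\ell$ runs over the basic words, $i,j\geq0$ and $\epsilon\in\{0,1\}$.
\begin{itemize}
\item For $K=\bQ$: the words $\ell$. In this case $W$ is the free Poisson algebra on $V$.
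\item For $K=\bF_2$: the classes $Q_1^iQ_2^j\ell$.
\item For $K=\bF_p$ with $p$ odd: the classes $\beta^\epsilon Q_1^i\ell$ for $\ell$ of odd degree, and the classes $Q_2^j\ell$ and $\beta^\epsilon Q_1^i\beta Q_2^{j+1}\ell$ for $\ell$ of even degree, with $\epsilon\leq i$.
\end{itemize}
For $j=1,2$, the operation $\beta^\epsilon Q_j$ multiplies the weight and the second degree $b$ by $p$, and it sends degree $m$ to degree $pm+j(p-1)-\epsilon$.
\end{thm}

Here $Q_2$ and $\beta Q_2$ denote Cohen's top operations $\xi$ and $\zeta$, and $\epsilon=0$ when $p=2$. For $p=2$, the class $Q_1\sigma$ is represented by two points exchanging places in a plane.

\begin{lem}\label{words}
A basic word $\ell\neq\sigma$ of weight $w$ has degree at least $2w$, unless $\ell=\pm\mathrm{ad}_\sigma^{w-1}(x)$ for a letter $x\in H_1(Z_c;K)$. In that case it has degree $2w-1$.
\end{lem}
\begin{proof}
If $\ell$ has $m\geq w$ letters, of total degree $b$, then its degree is $2(m-1)+b$. This is less than $2w$ only if $m=w$ and $b\leq1$. As $[\sigma,\sigma]=0$, the only such words are $\sigma$ and those listed.
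\end{proof}

\subsection{The relative spectral sequence}

\begin{lem}\label{ss}
The Serre spectral sequence of $X_n\to F_{r+n}/\Sigma_{\lambda[n]_c}$ has $E^2(n)=W_n$, and stabilisation induces multiplication by $\sigma$. There is a first-quadrant spectral sequence
\[
\bar E^2(n)=W_n/\sigma W_{n-1}\;\Longrightarrow\;\bar H_*(n;K).
\]
It receives a map from $E(n)$, which is the quotient map on second pages and converges to $H_*(X_n;K)\to\bar H_*(n;K)$.
\end{lem}
\begin{proof}
Since the torus is connected, the monodromy acts on the homology of the fibre by permuting tensor factors. This identifies $E^2(n)$, and (S) identifies the stabilisation map. Give singular chains their Serre filtration $\mathcal F$, and filter the algebraic mapping cone by $\mathcal F_aC_*(X_n)\oplus \mathcal F_{a-1}C_{*-1}(X_{n-1})$. Its first page is the cone of $E^1(n-1)\to E^1(n)$, so the second pages lie in a long exact sequence. This breaks into short exact sequences, because $\sigma$ is a polynomial generator of $W$.
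\end{proof}

Thus $\bar E^2(n)$ has a basis consisting of monomials in the generators of Theorem \ref{cohen} other than $\sigma$.

\section{Homology stability for a twisted Poisson algebra}\label{s:alg}

In this section we work over $\bQ$. Let $L$ be the free graded Lie algebra on letters $\sigma_k$ and $x_k$, for $k\geq1$, of charge $k$ and of bidegrees $(0,0)$ and $(0,1)$. The bracket has bidegree $(2,0)$, so the usual sign rules apply. Let $P=\Sym(L)$ be the free Poisson algebra, where $\Sym$ denotes the free graded-commutative algebra. Define $\kappa$ and $\Delta$, each a derivation of both the product and the bracket, by
\[
\kappa\sigma_k=\tfrac kc\sigma_k,\qquad\kappa x_k=\tfrac kcx_k,\qquad\Delta\sigma_k=x_k,\qquad\Delta x_k=0.
\]
Let $d$ be a differential on $P$ of bidegree $(-2,1)$ that preserves the multiset of charges, is a derivation of the product and satisfies
\begin{equation}\label{twist}
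d[u,v]=[du,v]+(-1)^{|u|}[u,dv]+(-1)^{|u|}\,\kappa u\cdot\Delta v-\Delta u\cdot\kappa v .
\end{equation}
It vanishes on letters for degree reasons. Lemma \ref{d2} will show that such a differential exists. Write $P_n$ for the summand with charges $\lambda[n]_c$, and set
\[
\sigma=\sigma_c,\qquad \bar P=P/\sigma P,\qquad \bar P_n=P_n/\sigma P_{n-1}.
\]
Our aim is the following statement.

\begin{prop}\label{alg}
\leavevmode
\begin{itemize}
\item[(i)] The homology of $\bar P_n$ vanishes in degrees $<2n-\rho(n)$.
\item[(ii)] Let $\lambda=()$. Then $\bar P_n$ is concentrated in bidegrees with $a+2b\geq2n$. If $n=\frac12(3q^2\pm q)$ with $q\geq1$, its homology is non-zero in bidegree $(2n-2q,q)$.
\item[(iii)] The colimit of the $H(P_n)$ under multiplication by $\sigma$ is isomorphic to the right-hand side of the formula in Theorem \ref{C}. The classes $\xi_1,\xi_3,\xi_8$ have bidegrees $(0,1),(2,1),(6,2)$.
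\end{itemize}
\end{prop}

\subsection{The Witt algebra}

Put $D=[\sigma,-]$ and $y_w=D^{w-1}x_c$ for $w\geq1$. The element $y_w$ has weight $w$ and odd degree $2w-1$. Taking $u=\sigma$ in \eqref{twist} gives
\begin{equation}\label{dD}
d(Dv)=D(dv)+\sigma\cdot\Delta v-y_1\cdot\kappa v.
\end{equation}

\begin{lem}\label{dy}
Let $g_i=(i+1)!/i$. With all sums taken over $i,j\geq1$, we have
\[
dy_w=-\sum_{i+j=w}\binom{w+1}{i+1}y_iy_j+\frac\sigma2\sum_{i+j=w-1}\frac{g_w}{g_ig_j}[y_i,y_j].
\]
\end{lem}
\begin{proof}
From $\Delta y_{w+1}=[y_1,y_w]+D\Delta y_w$ and Pascal's rule we obtain, by induction,
\[
\Delta y_w=\frac12\sum_{i+j=w}\binom wi[y_i,y_j].
\]
The lemma holds for $w=1$. By \eqref{dD} we have $dy_{w+1}=D(dy_w)+\sigma\Delta y_w-wy_1y_w$, and $D\sigma=0$, so the two sums can be treated separately.

For the first sum, Pascal's rule gives
\[
D\sum_{i+j=w}\binom{w+1}{i+1}y_iy_j=\sum_{i+j=w+1}\binom{w+2}{i+1}y_iy_j-(w+1)y_1y_w-y_wy_1 .
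\]
The last two terms add up to $-wy_1y_w$, which is what the inductive step requires.

For the second sum, set
\[
C_{i,j}=\frac{ij\,(i+j+2)\,(i+j)!}{(i+1)!\,(j+1)!}.
\]
This equals $g_{i+j+1}/(g_ig_j)$ when $i,j\geq1$, and it is zero when $ij=0$. The inductive step is the identity $C_{i,j}=C_{i-1,j}+C_{i,j-1}+\binom{w}{i}$ for $i+j=w$. After multiplication by $(i+1)!(j+1)!/(w-1)!$ it reads
\[
ijw(w+2)=(w+1)\,w\,(ij-1)+w\,(ij+w+1),
\]
which is true.
\end{proof}

Let $\fw$ be the positive part of the Witt algebra, often denoted $L_1$. It has basis $e_i=t^{i+1}\frac{d}{dt}$ for $i\geq1$, with $[e_i,e_j]=(j-i)e_{i+j}$. Give $e_i$ and its dual the weight $i$, and use cochains that are finite sums of homogeneous ones.

\begin{thm}[{Goncharova \cite{Gon}; see also \cite[\S2.3]{Fuks}}]\label{gon}
For $q\geq1$, the cohomology $H^q(\fw;\bQ)$ is one-dimensional in each of the two weights $\frac12(3q^2\pm q)$, and it is zero in all other weights.
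\end{thm}

\begin{proof}[Proof of Proposition \ref{alg}(i) and (ii)]
By Lemma \ref{dy}, the exterior algebra $A=\Lambda(y_1,y_2,\ldots)$ is a subcomplex of $\bar P$. In terms of $\eta_w=y_w/(w+1)!$, its differential is
\[
d\eta_w=-\sum_{i+j=w}(j+1)\eta_i\eta_j=-\sum_{i+j=w,\ i<j}(j-i)\eta_i\eta_j.
\]
So $A$ is the Chevalley--Eilenberg cochain complex of $\fw$. A $q$-cochain of weight $w$ has bidegree $(2w-2q,q)$, and hence degree $2w-q$. By Theorem \ref{gon}, the weight $w$ part of $H(A)$ lies in degrees $\geq2w-\rho(w)$.

Let $B$ be the free graded-commutative algebra on the basic words other than $\sigma$ and the $\pm y_w$. Then $\bar P=A\otimes B$ as algebras, and $B\cong\bar P/(y_1,y_2,\ldots)$ inherits a differential. By Lemma \ref{words}, the weight $w$ part of $B$ lies in degrees $\geq2w$.

Let $B_{\leq m}$ be spanned by the monomials that contain at most $m$ letters in total. Since $d$ preserves the number of letters, it maps $B_{\leq m}$ into $A\otimes B_{\leq m}$. The subspaces $A\otimes B_{\leq m}$ are therefore subcomplexes of $\bar P$, and the associated graded complex is the tensor product of the complexes $A$ and $B$. This filtration is finite on $\bar P_n$. The weight $n$ part of $H(A)\otimes H(B)$ lies in degrees at least
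\[
\min_{0\leq w\leq n}\bigl(2w-\rho(w)+2(n-w)\bigr)=2n-\rho(n),
\]
which proves (i).

Now let $\lambda=()$. A product of $m$ basic words in $\bar P_n$ has bidegree $(2n-2m,b)$, where $b$ counts the letters $x_c$. Each word contains such a letter, so $b\geq m$ and $a+2b\geq2n$. Equality holds exactly for the monomials of $A$. As $d$ preserves $a+2b$, the weight $n$ part of $A$ is a direct summand of the complex $\bar P_n$. Theorem \ref{gon} now gives (ii).
\end{proof}

\subsection{The stable homology}

Write $L=\bQ\sigma\oplus L'$, where $L'$ is the ideal spanned by the other basic words. Let
\[
P^\infty=P/(\sigma-1)=\Sym(L').
\]
The colimit of the complexes $P_n$ is the summand of $P^\infty$ in which the charges other than $c$ form the multiset $\lambda$. By Lemma \ref{words} this summand is finite-dimensional in each degree, so the filtrations below raise no convergence questions.

Let $I\subset P^\infty$ be the ideal generated by $L'$. By \eqref{twist} and induction, $d$ sends a Lie word to a sum of products of two Lie words. The product $\sigma^2$ cannot occur, since $d$ raises $b$. For $v\in L'$ we may thus write
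\[
dv\in\sigma\cdot\partial v+L'\cdot L'\qquad\text{with }\partial v\in L'.
\]
The operator $\partial$ is the differential induced on $I/I^2=L'$.

\begin{lem}\label{poisson}
There is a Lie bracket on $I$ for which $(I,d)\to(L',\partial)$ is a map of differential graded Lie algebras, where $L'$ has its original bracket.
\end{lem}
\begin{proof}
Adjoin to $P$ an invertible element $\tau$ with $\tau^c=\sigma$, obtaining $\bQ[\tau^{\pm1}]\otimes\Sym(L')$. The bracket and the derivations $d,\kappa,\Delta$ extend uniquely. The identity \eqref{twist} persists, since the difference of its two sides is a derivation in each variable.

Hence $\ker\kappa$ is a Poisson subalgebra on which $d$ is a derivation of the bracket. Setting $\tau=1$ identifies $\ker\kappa$ with $P^\infty$ as a differential algebra. The inverse sends a word $v\in L'$ of total charge $k$ to $\tau^{-k}v$. For words $v,v'\in L'$ of total charges $k,k'$, the resulting Poisson bracket on $P^\infty$ is
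\[
\{v,v'\}=[v,v']-\tfrac kc\,v\cdot[\sigma,v']-\tfrac{k'}c\,[v,\sigma]\cdot v'\;\equiv\;[v,v']\pmod{I^2}.
\]
By the Leibniz rule, $\{I,I\}\subseteq I$ and $\{I,I^2\}\subseteq I^2$.
\end{proof}

We will use three standard facts about graded Lie algebras over $\bQ$; see \cite[Appendix B]{Qui} and \cite[Chapter 8]{Nei}.
\begin{itemize}
\item Homology commutes with $\Sym$, with the free Lie algebra functor $\Lie$ and with the enveloping algebra functor $\mathcal U$.
\item $\mathcal U\mathfrak g\cong\Sym(\mathfrak g)$ as graded vector spaces (Poincar\'e--Birkhoff--Witt).
\item The kernel of $\Lie(Y\oplus S)\to\Lie(Y)$ is freely generated by $\mathcal U\Lie(Y)\otimes S$, embedded by the adjoint action (elimination).
\end{itemize}
In particular, $L'$ is free on the elements $D^wv$, where $w\geq0$ and $v\neq\sigma$ is a letter. Let $L_0\subset L'$ be the subalgebra generated by the $y_w$. It is the part of $L'$ involving only the charge $c$.

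\begin{lem}\label{cusp}
The homology $\fa=H(L_0,\partial)$ has a basis of three elements, of bidegrees $(0,1)$, $(2,1)$ and $(6,2)$.
\end{lem}
\begin{proof}
Put $v_{w+1}=y_w/g_w$. By Lemma \ref{dy}, $\mathcal UL_0$ is the tensor algebra on odd generators $v_2,v_3,\ldots$ with
\[
\partial v_m=\sum_{i+j=m,\ i,j\geq2}v_iv_j.
\]
This is the graded dual of the reduced bar complex of the ring $R=\bQ[z^2,z^3]$, with $v_m$ dual to $z^m$. The ring $R$ has generators of $z$-degrees $2$ and $3$, subject to one relation of $z$-degree $6$. By Tate's resolution for a complete intersection \cite{Tate}, $\mathrm{Tor}^R(\bQ,\bQ)$ has Poincar\'e series
\[
\frac{(1+st^2)(1+st^3)}{1-s^2t^6},
\]
where $s$ records the homological degree and $t$ the $z$-degree. This is therefore the series of $\mathcal U\fa$. By the Poincar\'e--Birkhoff--Witt theorem, $\fa$ has series $st^2+st^3+s^2t^6$. Finally, a Lie word in $j$ of the $v_i$, with indices summing to $m$, has $m-j$ letters and bidegree $(2(m-j-1),j)$.
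\end{proof}

\begin{lem}\label{freeprod}
Let $S$ be the span of the $\sigma_k$ with $k\neq c$. Then $H(L',\partial)=\fa\oplus\Lie(\mathcal U\fa\otimes S)$, where $\mathcal U\fa$ acts by iterated brackets. In particular, $H(L',\partial)$ is generated as a Lie algebra by $\fa$ and $S$.
\end{lem}
\begin{proof}
For $v\in L'$, equation \eqref{dD} gives $\partial Dv=D\partial v+\Delta v$. We also have $\Delta Dv\equiv D\Delta v$ modulo $[L',L']$. For a letter $v\neq\sigma$ it follows that
\[
\partial D^wv\equiv wD^{w-1}\Delta v\pmod{[L',L']}.
\]
So in $L'/[L',L']$ the element $D^w\sigma_k$ cancels $D^{w-1}x_k$, for $k\neq c$ and $w\geq1$. The homology that remains has the $y_w$ and the $\sigma_k$, $k\neq c$, as a basis.

Let $M$ be the subalgebra freely generated by these elements; it is closed under $\partial$. Filtering by bracket length in the free generators shows that $M\to L'$ is a quasi-isomorphism. By elimination, and because $\partial S=0$, we have $M=L_0\oplus\Lie(\mathcal UL_0\otimes S)$ as complexes. Now take homology.
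\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}(iii)]
First filter the subcomplex $\Sym(L_0)\subset P^\infty$ by powers of its augmentation ideal. The associated graded complex has homology $\Sym(\fa)=\Lambda(\xi_1,\xi_3)\otimes\bQ[\xi_8]$, which lies in the bidegrees
\[
(6m,2m),\quad(6m,2m+1),\quad(6m+2,2m+1),\quad(6m+2,2m+2)\qquad(m\geq0).
\]
No two of these differ by $(-2,1)$, so the spectral sequence of the filtration collapses. Hence every class in $\fa$ lifts to a $d$-cycle in $I$. The $\sigma_k$ are cycles too. By Lemmas \ref{poisson} and \ref{freeprod}, the map $H(I)\to H(L')$ is therefore surjective.

Lift a homogeneous basis of $H(L')$ to homogeneous cycles in $I$. This defines a map of differential algebras $\Sym(H(L'))\to P^\infty$, with zero differential on the source. Filter both sides by powers of their augmentation ideals. The map is a quasi-isomorphism on associated graded complexes, so it is a quasi-isomorphism. Thus
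\[
H(P^\infty)\cong\Sym(\fa)\otimes\Sym\bigl(\Lie(\mathcal U\fa\otimes S)\bigr).
\]
Bracketing with $\xi_1,\xi_3,\xi_8$ raises degrees by $3,5,10$, so in this formula $\mathcal U\fa$ is the graded vector space $U$. The second factor is then the free Poisson algebra on $U\otimes S$. By Theorem \ref{cohen}, which holds for any graded vector space $V$, its summand with charges $\lambda$ is $(H_*(F_r;\bQ)\otimes U^{\otimes r})_{\Sigma_\lambda}$.
\end{proof}

\section{Stable ranges for asymptotic monopole moduli spaces}\label{s:main}

We prove the theorems of the introduction in the following generality.

\begin{thm}\label{general}
If $\mathbf Z$ is circle-like, then Theorems \ref{A}, \ref{B} and \ref{C} hold with $X_n=\cT_{\lambda[n]_c}(\mathbf Z)$ in place of $\cI_{\lambda[n]_c}$. Theorem \ref{A}(a) holds for every $\mathbf Z$.
\end{thm}

For a real number $s$, define the \emph{$s$-excess} of a homogeneous class $v\in W$ to be $e_s(v)=\deg(v)-s\cdot\mathrm{weight}(v)$. It is additive on products, and
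\begin{equation}\label{excess}
e_s(\beta^\epsilon Q_jv)=p\,e_s(v)+j(p-1)-\epsilon.
\end{equation}

\subsection{Integral coefficients}

\begin{prop}\label{integral}
Let $n\geq1$ and $h=\lceil n/2\rceil$. Then $\bar H_i(n;\bZ)=0$ for $i<h$, and $H_h(X_n;\bZ)\to\bar H_h(n;\bZ)$ is surjective. The latter group is non-zero if $n$ is even, and also if $\lambda=()$ and $H_1(Z_c;\bF_2)\neq0$.
\end{prop}
\begin{proof}
Take $K=\bF_p$ and $s=\frac12$. By \eqref{excess}, an operation applied to a class of excess $\geq0$ has excess $\geq1$. So does an operation applied to $\sigma$, apart from $Q_1\sigma$ when $p=2$. Together with Lemma \ref{words}, this shows that the generators other than $\sigma$ of excess $<1$ are:
\begin{itemize}
\item the $\sigma_k$ with $k\neq c$, and $Q_1\sigma$ if $p=2$, all of excess $0$;
\item the letters $x\in H_1(Z_c;\bF_p)$, of excess $\frac12$.
\end{itemize}
By Lemma \ref{ss}, $\bar H_i(n;\bF_p)=0$ for all $i<h$ and all $p$. Finite generation gives the same vanishing over $\bZ$. It follows that $\bar H_h(n;\bF_p)=\bar H_h(n;\bZ)\otimes\bF_p$.

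Put $\sigma_\lambda=\sigma_{k_1}\cdots\sigma_{k_r}$. In degree $h$, the page $\bar E^2(n)$ has as a basis the monomials
\begin{equation}\label{monomials}
\sigma_\lambda(Q_1\sigma)^m\quad\text{if }n=2m,\qquad\qquad\sigma_\lambda\,x\,(Q_1\sigma)^m\quad\text{if }n=2m+1,
\end{equation}
where for odd $p$ these occur only if $m=0$.

Each monomial is represented by a torus of labelled planar configurations. In it, $m$ pairs of points exchange places independently and, when $n$ is odd, the label of one further point runs around a loop representing $x$. By (P) this torus maps to $X_n$, compatibly with its projection to $(S^1)^m$. Its fundamental class is an integral class on $X_n$ whose reduction is detected by the given monomial. Hence $H_h(X_n;\bZ)\to\bar H_h(n;\bZ)$ is surjective modulo every prime. Its cokernel is finitely generated, and so it vanishes.

Finally let $p=2$. The monomials \eqref{monomials} are permanent cycles in $\bar E(n)$, since they lie in the lowest possible degree. The first lies in the row $b=0$, so it is never a boundary. The second lies in the row $b=1$, so it can only be hit from the row $b=0$. That row vanishes if $\lambda=()$ and $n$ is odd, because it is spanned by products of generators $Q_1^iQ_2^j\sigma\neq\sigma$, all of which have even weight.
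\end{proof}

\subsection{Inverting two}

\begin{prop}\label{odd}
Suppose that $H_1(Z_c;\bZ)\cong\bZ$. Then $\bar H_i(n;\bZ[\frac12])=0$ for $i<(10n-4)/9$. If $\lambda=()$ and $n=9m+4$, then $\bar H_{10m+4}(n;\bF_3)\neq0$.
\end{prop}
\begin{proof}
Let $p$ be an odd prime. There is a single letter $x\in H_1(Z_c;\bF_p)$, and we put $y_w=\mathrm{ad}_\sigma^{w-1}(x)$. First take $s=2-2/p-2/p^2$. Then
\[
e_s(Q_2\sigma)=\tfrac2p,\qquad e_s(\beta Q_2\sigma)=\tfrac2p-1,\qquad e_s(y_w)=w(2-s)-1>\tfrac2p-1.
\]
All basic words other than $\sigma$ and the $\pm y_w$ have excess $\geq0$, by Lemma \ref{words}. By \eqref{excess}, an operation applied to a class of excess $\geq\frac2p-1$ has excess $\geq0$. So the only generators other than $\sigma$ that can have negative excess are $\beta Q_2\sigma$ and the $y_w$.

This conclusion persists if we decrease $s$ to $\frac{10}9$, its value at $p=3$. We then have
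\[
e_s(y_1)=-\tfrac19,\qquad e_s(y_w)>0\ \text{ for }w\geq2,\qquad e_s(\beta Q_2\sigma)=\tfrac{8p}9-3\geq-\tfrac13 .
\]
The classes $y_1$ and $\beta Q_2\sigma$ have odd degree, so each occurs at most once in a monomial. Every monomial in $\bar E^2(n)$ therefore has excess $\geq-\frac49$. This proves the vanishing statement over $\bF_p$ for all odd $p$, and hence over $\bZ[\frac12]$ by finite generation.

Now let $p=3$, $\lambda=()$ and $n=9m+4$. The generator $\beta Q_1\beta Q_2\sigma$ has weight $9$ and degree $10$. So
\[
y_1\cdot\beta Q_2\sigma\cdot(\beta Q_1\beta Q_2\sigma)^m
\]
is a non-zero element of $\bar E^2(n)$ in the lowest possible degree, $10m+4$. It is therefore a permanent cycle. It lies in the row $b=1$, and the row $b=0$ vanishes because $3\nmid n$. Hence it survives.
\end{proof}

\subsection{Rational coefficients}

Let $\mathbf Z$ be circle-like and $K=\bQ$. Taking $x_k\in H_1(Z_k;\bQ)$ to be the class of an orbit identifies $W$ with the algebra $P$ of \S\ref{s:alg}.

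\begin{lem}\label{d2}
Up to a non-zero scalar in each bidegree, the Serre differentials $d^2$ of the bundles $\cT_\mu(\mathbf Z)\to F_N/\Sigma_\mu$ form a differential $d$ on $P$ with the properties assumed in \S\ref{s:alg}. Moreover, $E^3(n)=E^\infty(n)$.
\end{lem}
\begin{proof}
The orbit maps $S^1\to Z_k$ are equivariant and induce isomorphisms of rational spectral sequences, so we may assume that $Z_k=S^1$. The spectral sequence is then obtained from that of $\widetilde\cT_\mu\to F_N$ by taking $\Sigma_\mu$-coinvariants.

In cohomology, the second page for $\widetilde\cT_\mu$ is the Koszul complex
\begin{equation}\label{koszul}
H^*(F_N)\otimes\Lambda(t_1,\ldots,t_N),\qquad d_2t_j=\theta_j.
\end{equation}
Dually, and up to a sign depending on the bidegree, $d^2$ equals $c\cdot d$, where
\[
d=\frac1c\sum_j(\theta_j\cap-)\otimes\Delta_j
\]
and $\Delta_j$ applies $\Delta$ to the $j$th tensor factor, with the Koszul sign.

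Consider the map $\gamma$ of \eqref{gamma}, and let $k'$ and $k''$ be the total charges of the first and second configurations. If $i$ and $j$ belong to the same configuration, then $\gamma^*\alpha_{ij}$ is the corresponding class on that factor. If $i$ belongs to the first and $j$ to the second, then $\gamma^*\alpha_{ij}=\omega=-\gamma^*\alpha_{ji}$. Write $\theta'_j$ and $\theta''_j$ for the Euler classes on the two factors. Then
\[
\gamma^*\theta_j=\begin{cases}\theta'_j-k''\omega&\text{if $j$ belongs to the first configuration,}\\ \theta''_j+k'\omega&\text{if $j$ belongs to the second.}\end{cases}
\]
Now use the naturality of the cap product. On the point class of $S^2$ the terms in $\omega$ vanish, so $d$ is a derivation of the product. On $[S^2]$ they contribute the products $-\frac{k''}c\Delta u\cdot v$ and $(-1)^{|u|}\frac{k'}cu\cdot\Delta v$. This is \eqref{twist}.

For the last claim, recall that the real cohomology of $\widetilde\cT_\mu$ is computed by adjoining exterior generators $t_j$ to the differential forms on $F_N$, with $dt_j$ representing $\theta_j$. The space $F_N$ is formal over $\bR$ \cite{LV}: its algebra of forms is quasi-isomorphic to its cohomology ring. The resulting complex is therefore quasi-isomorphic to \eqref{koszul} with real coefficients. So the third page and the abutment have the same finite dimension, and all later differentials vanish. This property passes to coinvariants.
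\end{proof}

\begin{prop}\label{rational}
We have $\bar H_i(n;\bQ)=0$ for $i<2n-\rho(n)$. If $\lambda=()$ and $n=\frac12(3q^2\pm q)\geq7$ with $q\geq1$, then $\rho(n)=q$ and
\[
H_{2n-q-1}(X_{n-1};\bQ)\longrightarrow H_{2n-q-1}(X_n;\bQ)
\]
is not injective.
\end{prop}
\begin{proof}
By Lemmas \ref{ss} and \ref{d2}, we have $E^3(n)=H(P_n)$ and $\bar E^3(n)=H(\bar P_n)$. The vanishing follows from Proposition \ref{alg}(i).

Now let $\lambda$ and $n$ be as in the second claim. Then $\rho(n)=q$, because $3q^2+q<3(q+1)^2-(q+1)$. Put $a_0=2n-2q$. By Proposition \ref{alg}(ii), the group $\bar E^3_{a_0,q}(n)$ is non-zero. It supports no differential, because it lies in the lowest non-zero degree of $\bar E^3(n)$. It also receives none: it lies on the line $a+2b=2n$, the spectral sequence vanishes where $a+2b<2n$, and $d^t$ increases $a+2b$ by $t-2$. Hence
\begin{equation}\label{survives}
\bar E^\infty_{a_0,q}(n)\neq0.
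\end{equation}

For $m>n$, the complex $\bar P_m$ vanishes where $a+2b\leq2n$. Since $d$ preserves $a+2b$, it follows that $H(P_n)$ agrees in this region with the colimit $\Lambda(\xi_1,\xi_3)\otimes\bQ[\xi_8]$. By Proposition \ref{alg}(iii), that colimit vanishes where $a>3b$.

Our hypothesis on $n$ implies $2n>5q$, that is, $a_0>3q$. Every bidegree with $a+b=2n-q$ and $a\geq a_0$ thus satisfies both $a+2b\leq2n$ and $a>3b$, so $E^3(n)$ vanishes there. Consequently all of $H_{2n-q}(X_n;\bQ)$ has filtration less than $a_0$. By \eqref{survives}, it does not surject onto $\bar H_{2n-q}(n;\bQ)$. The connecting map to $H_{2n-q-1}(X_{n-1};\bQ)$ is therefore non-zero, and its image is the kernel of stabilisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Propositions \ref{integral}, \ref{odd} and \ref{rational} with $n+1$ in place of $n$, and use the long exact sequence of the mapping cone of $s_n$.

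Over $\bZ$, the cone has no reduced homology below degree $\lceil(n+1)/2\rceil=\lfloor n/2\rfloor+1$, and the connecting map out of that degree is zero. This gives Theorem \ref{A}(a). It also identifies the cokernel of $s_n$ in that degree with the homology of the cone, which gives Theorem \ref{B}(a).

Over $\bZ[\frac12]$, the cone has no reduced homology in degrees $\leq(10n+5)/9$. Over $\bQ$, it has none in degrees $\leq2n-\rho(n+1)+1$. These statements are Theorem \ref{A}(b) and (c). The second assertions of Propositions \ref{odd} and \ref{rational} are Theorem \ref{B}(b) and (c).

Finally, $2n-\rho(n+1)$ increases with $n$. So in degrees up to this bound, $H_*(X_n;\bQ)$ agrees with its colimit under stabilisation. By Lemma \ref{d2} the associated graded of this colimit is the colimit of the $H(P_n)$, and Proposition \ref{alg}(iii) gives Theorem \ref{C}.
\end{proof}

\end{document}
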